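# Polynomial and Neural Surrogates for Scattering by Rough Open Arcs: The Curse of Dimensionality below the Lipschitz Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that sparse polynomials cannot break the curse of dimensionality for uncertain cracks that are rougher than Lipschitz. We consider the far field of a sound-soft open arc generated by random midpoint displacement with roughness exponent $\alpha$. For every $\alpha\in(0,1)$, every amplitude and every wavenumber, best $n$-term Legendre and Hermite approximations converge at no algebraic rate in mean square. The best uniform error decays only like a power of $1/\log n$. Algebraic convergence holds for $\alpha>1$, so the transition occurs at Lipschitz regularity. Deep ReLU networks approximate the same rough map uniformly at an algebraic rate, and are thus exponentially more efficient than polynomial chaos for this problem.

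## 1. Introduction

Uncertainty quantification requires surrogates for maps that depend on infinitely many parameters. The standard theory establishes holomorphy of the map and deduces that its polynomial chaos coefficients are $\ell^p$-summable [5]. Algebraic, dimension-independent rates then follow for truncated expansions, for sparse interpolation, and for neural networks that emulate polynomials [20].

For boundary integral equations, this programme was carried out for closed curves in [11]. Pinto, Henríquez and Jerez-Hanckes [17] treated multiple open arcs of class $C^{m,\alpha}$ with $m+\alpha>2$. The required regularity has since been lowered to Lipschitz for closed boundaries [7, 10], locally supported perturbations have been used to improve the rates [9], and neural shape surrogates have been analysed in [8]. All these results need at least Lipschitz deformations. Measured cracks, however, are self-affine, with a roughness exponent below one [3]. For an uncertain diffusion coefficient expanded in wavelets, any positive Hölder exponent gives an algebraic rate [2]. It is therefore natural to ask whether the Lipschitz restriction on shapes is only an artefact of the holomorphy method.

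In this work, we prove that it is not. Let $F(y)$ be the far field, in one direction, of the graph of
$$
h_y=A\sum_{I}y_I\,|I|^\alpha\Lambda_I ,
$$
where $I$ runs over the dyadic subintervals of $[0,1]$ and $\Lambda_I$ is the hat function on $I$. For every $\alpha\in(0,1)$ we show the following.

1. Every polynomial with $n$ terms has mean-square error at least $c\exp(-C\sqrt{\log n})$. This holds for uniform parameters and for Gaussian ones, which include the Brownian crack (Theorem 5.1).
2. For $y_I\in[-1,1]$, every such polynomial has uniform error at least $c(\log n)^{-C}$ (Theorem 5.3).
3. For $y_I\in[-1,1]$, there are ReLU networks with $n$ weights and uniform error at most $Cn^{-r}$, for some $r>0$ (Theorem 6.1).

Hence uniform accuracy $\varepsilon$ takes $\exp(\varepsilon^{-c})$ polynomial terms, but only $\varepsilon^{-C}$ network weights.

The mechanism is geometric. At scale $\delta$ the arc has spikes of width $\delta$ and height $\delta^\alpha\gg\delta$. A spike between two taller ones is exponentially invisible, and it becomes visible once it overtakes one of them. This produces an almost sharp switch across a hyperplane involving about $\log(1/\delta)$ parameters, which no sparse polynomial can reproduce.

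To our knowledge, these are the first lower bounds excluding all algebraic polynomial rates for the far field of a scatterer. The bounds in [1, 14] are worst-case statements over classes of maps. In [19], smoothness is lost because an interface crosses the observation point, whereas our $F$ is analytic in every finite group of parameters. The proof of Theorem 5.3 adapts the Nisan–Szegedy argument for the approximate degree of the OR function [16], and a passage from sparsity to degree in the spirit of [12]. Theorem 6.1 uses the known technique of emulating a linear solver [13, 15].

### Outline

Section 2 fixes notation, and Section 3 states the scattering problem. Section 4 proves the estimates on hidden and visible spikes. Section 5 derives the lower bounds and compares them with the Lipschitz case. Section 6 treats neural networks, and Section 7 concludes. Two technical proofs are deferred to Appendix A.

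## 2. Preliminaries

We write $\imath=\sqrt{-1}$. We fix a wavenumber $k>0$, unit vectors $\mathbf d$ and $\hat{\mathbf x}$, an amplitude $A>0$ and an exponent $\alpha>0$. Positive constants $c,C$ depend only on these data.

### 2.1. Arc parametrizations

For $h\in C([0,1])$, let $\Gamma_h\subset\mathbb R^2$ be its graph, and let $\Gamma_h|_I$ be the part lying over $I$. Let $\mathcal D$ be the set of closed dyadic subintervals of $[0,1]$. For $I\in\mathcal D$, the hat function $\Lambda_I$ is supported on $I$ and equals one at its midpoint. We set
$$
h_y:=A\sum_{I\in\mathcal D}y_I|I|^\alpha\Lambda_I .
$$
The $y_I$ are independent with common law $\mathsf p$, which is either uniform on $[-1,1]$ or standard Gaussian. The product measure is denoted by $\mathbb P$.

In the Gaussian case $h_y$ is almost surely continuous, and $\alpha=A=1/2$ gives the Brownian bridge. In the uniform case $y\mapsto h_y$ is continuous from the compact set $U:=[-1,1]^{\mathcal D}$ to $C([0,1])$. If $\alpha<1$, its range is bounded in $C^\alpha$.

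Conversely, suppose that $f(0)=f(1)=0$ and $|f(t)-f(t')|\le\kappa|t-t'|^\alpha$. The Faber–Schauder expansion of $f$ then gives
$$
f=h_{y^f},\qquad |y^f_I|\le\kappa/A. \tag{2.1}
$$

### 2.2. Orthogonal polynomials

Let $(L_m)_{m\ge0}$ be the orthonormal polynomials of $\mathsf p$. For finitely supported $\nu$, put $L_\nu(y):=\prod_I L_{\nu_I}(y_I)$. Let $\mathcal P_n$ be the set of all complex linear combinations of at most $n$ of the $L_\nu$, with no restriction on their degrees. It contains every polynomial space spanned by a downward closed set of $n$ monomials. Freezing some of the variables preserves $\mathcal P_n$. We define
$$
E_n^{(2)}(F):=\inf_{P\in\mathcal P_n}\|F-P\|_{L^2(\mathbb P)},\qquad
E_n^{(\infty)}(F):=\inf_{P\in\mathcal P_n}\sup_{y\in U}|F(y)-P(y)|,
$$
the second in the uniform case only.

**Lemma 2.1.** *For all intervals $T\subset[-\frac34,\frac34]$, all $m,m'\ge0$ and all $\omega\in\mathbb R$,*
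$$
\Big|\int_T L_m(\xi)L_{m'}(\xi)e^{\imath\omega\xi}\,d\mathsf p(\xi)\Big|\le C(1+|\omega|)^{-1/3}.
$$

The proof is given in Appendix A.

## 3. Boundary Value Problem and Boundary Densities

### 3.1. Scattering by a continuous graph

**Problem 3.1.** Find $u_h\in H^1_{\rm loc}(\mathbb R^2)$, locally in $H^1_0(\mathbb R^2\setminus\Gamma_h)$, such that $\Delta u_h+k^2u_h=0$ off $\Gamma_h$ and $u_h-e^{\imath k\mathbf d\cdot x}$ satisfies the Sommerfeld radiation condition.

This problem is uniquely solvable, since $\Gamma_h$ is compact with connected complement; see [4]. We write $v_h$ for the total field with incident direction $-\hat{\mathbf x}$. Let $\mathcal F(h)$ be the far-field pattern of $u_h-e^{\imath k\mathbf d\cdot x}$ in the direction $\hat{\mathbf x}$. Our object of study is
$$
F(y):=\mathcal F(h_y).
$$

**Lemma 3.2.** *The field $u_h$ is continuous on $\mathbb R^2$. If $h_j\to h$ uniformly, then $u_{h_j}\to u_h$ locally uniformly, $\mathcal F(h_j)\to\mathcal F(h)$, and $(u_{h_j})$ is bounded in $C^{1/3}$ on bounded sets.*

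The proof is given in Appendix A.

### 3.2. Densities as measures

Put $\lambda[w]:=(\Delta+k^2)w$. Let $w$ be real and continuous on an open set, and suppose that it solves the Helmholtz equation where $w\ne0$. Applying Kato's inequality to $(\pm w-\epsilon)_+$ and letting $\epsilon\to0$ gives $\lambda[w_\pm]\ge0$. Thus $\lambda[w]$ is a measure, and for every test function $\chi\ge0$,$$
\int\chi\,d|\lambda[w]|\le\int|w|\,|(\Delta+k^2)\chi| ,\qquad\text{and}\qquad \lambda[w]\ge0\ \text{ if } w\ge0. \tag{3.1}
$$
The logarithmic potential of any compactly supported part of $|\lambda[w]|$ is locally bounded, because $|w|$ is.

In particular, $\lambda[u_h]$ is a finite complex measure on $\Gamma_h$. It is the density in the weakly singular integral equation. If $\Phi$ is the outgoing fundamental solution and $c_k:=e^{\imath\pi/4}/\sqrt{8\pi k}$, then
$$
u_h=e^{\imath k\mathbf d\cdot x}-\Phi*\lambda[u_h],\qquad
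\mathcal F(h)=-c_k\int e^{-\imath k\hat{\mathbf x}\cdot x}\,d\lambda[u_h].
$$
For two arcs $\Gamma_h$ and $\Gamma_g$, Fubini's theorem gives
$$
\int v_g\,d\lambda[u_h]-\int u_h\,d\lambda[v_g]
=\int e^{-\imath k\hat{\mathbf x}\cdot x}d\lambda[u_h]-\int e^{\imath k\mathbf d\cdot x}d\lambda[v_g].
$$
The left-hand side vanishes for $h=g$, which identifies the last integral as $-\mathcal F(g)/c_k$. Hence
$$
\frac{\mathcal F(g)-\mathcal F(h)}{c_k}=\int v_g\,d\lambda[u_h]-\int u_h\,d\lambda[v_g]. \tag{3.2}
$$

## 4. Screening and Exposure of Spikes

For the flat arc $h=0$, the functions $\partial_2u_0(t,0+)$ and $\partial_2v_0(t,0+)$ are analytic on $(0,1)$. By unique continuation, neither vanishes identically. We may therefore fix a point $t_*=(i+\frac13)2^{-\ell}\in(0,1)$, with integers $i,\ell$, such that
$$
a:=\partial_2u_0(t_*,0+)\ne0,\qquad b:=\partial_2v_0(t_*,0+)\ne0 .
$$
Every sufficiently short $I\in\mathcal D$ containing $t_*$ satisfies $\Lambda_I(t_*)=\frac23$.

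### 4.1. The phase of the field near a rough arc

We use two classical results.

* **Cranston–McConnell** [6]. If $D\subset\mathbb R^2$ has finite area, $G_D$ is its Dirichlet Green operator and $\omega>0$ is harmonic in $D$, then $G_D\omega\le C|D|\,\omega$ with an absolute constant.
* **Radó** [18, Theorem 2.11]. If parametrized Jordan curves converge uniformly to a Jordan curve, then the normalized Riemann maps converge uniformly on the closed unit disc.

**Lemma 4.1.** *There are $\rho>0$, with $[t_*-\rho,t_*+\rho]\subset(0,1)$, and $\varepsilon_0\in(0,\rho/16]$ with the following property. If $\|h\|_\infty\le\varepsilon_0$, then $u_h$ and $v_h$ are uniformly bounded on bounded sets, and both $z=u_h/a$ and $z=v_h/b$ satisfy*
$$
|\operatorname{Im}z|\le\tfrac14\operatorname{Re}z\quad\text{on}\quad
D':=\{|x_1-t_*|\le\rho/2,\ h(x_1)\le x_2\le\rho/2\}.
$$
*Moreover, $\operatorname{Re}z\ge\rho/16$ on $D'\cap\{x_2\ge\rho/8\}$.*

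*Proof.* Let $D:=\{|x_1-t_*|<\rho,\ h(x_1)<x_2<\rho\}$. Let $\omega_0$ be the harmonic measure of its top side, and $\omega$ that of its top and lateral sides together. We claim that
$$
\omega_0\ge c_0\,\omega\quad\text{on }D'
$$
with an absolute $c_0>0$, provided that $\|h\|_\infty/\rho$ is small.

To see this, rescale to $\rho=1$ and consider any sequence $h_j\to0$. By Radó's theorem the Riemann maps are equicontinuous on the closed disc. The preimage of $D'$ therefore stays away from the preimage of the three sides, and the preimage of the top side has length bounded below. By the Poisson formula, both harmonic measures are comparable to $1-|\zeta|$ at the points $\zeta$ of the preimage of $D'$. This proves the claim.

Put $w:=\operatorname{Re}z\pm4\operatorname{Im}z$. For $h=0$ we have $z=x_2(1+O(\rho))$ above the arc. Take $\rho$ small and let $\eta>0$. By Lemma 3.2, for sufficiently small $\varepsilon_0$ we have

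* $|w|\le2\rho$ in $D$;
* $w\ge\rho/2$ on the top side and $w\ge-\eta\rho$ on the lateral sides;
* $w=0$ on the bottom.

The same lemma gives the uniform bound and the last assertion.

Write $w=H+k^2G_Dw$ with $H$ harmonic. Then $|H|\le2\rho\,\omega$ and $H\ge\frac\rho2\omega_0-\eta\rho\,\omega$. The Neumann series and the Cranston–McConnell inequality give $|w-H|\le Ck^2\rho^3\omega$. Thus, on $D'$,
$$
w\ge\rho\,\big(\tfrac12c_0-\eta-Ck^2\rho^2\big)\,\omega\ge0,
$$
once $\rho$ and $\eta$ are small. ∎

### 4.2. The effect of a single spike

**Lemma 4.2.** *There is $\sigma_0>0$ with the following property. Let $0<\delta\le W\le\sigma\le\sigma_0$, let $S:=[t_*-W,t_*+W]$, and let $I$ be a closed interval in the interior of $S$. Let $g\le h$ be continuous functions, bounded by $\varepsilon_0$ in modulus, that agree outside $I$. Assume that*
$$
\text{on each side of $I$ there is }t\in S\text{ with }h(t)\le\min_Ig-\sigma. \tag{4.1}
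$$

*(i) (Screening) If on each side of $I$ there is $t\in S$ with $h(t)\ge\max_Ih+\sigma$, then*
$$
|\mathcal F(g)-\mathcal F(h)|\le Ce^{-\sigma/(4W)}.
$$

*(ii) (Exposure) If there is $s\in S$ with $s\le\min I-\delta$ and $\max_Ih\ge\max_{[s,1]}g+\sigma$, then*
$$
\operatorname{Re}\frac{\mathcal F(g)-\mathcal F(h)}{c_kab}\ge c\,\delta^5-Ce^{-\sigma/(4W)}.
$$

*Proof.* We take $\sigma_0\le\min\{\rho/16,1/(2k)\}$. The functions
$$
\cos\big((x_1-t_*)/W\big)\exp\big(\pm x_2\sqrt{W^{-2}-k^2}\big)
$$
are positive solutions of the Helmholtz equation on $S\times\mathbb R$. Suppose that a bounded region $Z\subset S\times\mathbb R$ lies on one side of a line $x_2=m$, and that a solution $w$ in $Z$ vanishes on the part of $\partial Z$ off that line. Comparison with these functions gives
$$
|w(x)|\le C\sup_Z|w|\;e^{-|x_2-m|/(2W)},\qquad x\in \overline Z. \tag{4.2}
$$

*Step 1: the lower side is negligible.* In the strip $0<x_1<1$, let $u^+$ and $u^-$ be the restrictions of $u_h$ to the regions above and below $\Gamma_h$, extended by zero. Put $m:=\min_Ig-\sigma$, let $t_1<t_2$ be the points in (4.1), and set
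$$
Z:=\{t_1<x_1<t_2,\ m<x_2<h(x_1)\}.
$$
Estimate (4.2) applies to $u_h$ in $Z$. Since $g\le h$, it gives $|u_h|\le Ce^{-\sigma/(2W)}$ on $\Gamma_g|_I$.

The function $u_h\mathbf 1_Z$ is continuous on $\{x_2>m\}$ and equals $u^-$ near $\Gamma_h|_I$. Apply (3.1) to its real and imaginary parts, with a cutoff that vanishes for $x_2\le m+\sigma/2$ and equals one on $Z\cap\{x_2\ge m+\sigma\}$. This gives $|\lambda[u^-]|(\Gamma_h|_I)\le Ce^{-\sigma/(4W)}$.

By (3.1), the measures $\lambda[v_g]$ on $\Gamma_g$ and $\lambda[u^+]$ on $\Gamma_h|_I$ have uniformly bounded mass. Both fields vanish on the common part of the two arcs. Therefore (3.2) becomes
$$
\frac{\mathcal F(g)-\mathcal F(h)}{c_k}=\int_{\Gamma_h|_I}v_g\,d\lambda[u^+]+O\big(e^{-\sigma/(4W)}\big). \tag{4.3}
$$

*Step 2: screening.* Let $t_3<t_4$ be the points in (i), and put $m':=\max_Ih+\sigma$. Apply (4.2) to $v_g$ in $\{t_3<x_1<t_4,\ g(x_1)<x_2<m'\}$. It gives $|v_g|\le Ce^{-\sigma/(2W)}$ on $\Gamma_h|_I$, and (i) follows from (4.3).

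*Step 3: exposure.* Put
$$
V:=\operatorname{Re}(v_g/b),\qquad U^+:=\operatorname{Re}(u^+/a),\qquad M:=\lambda[U^+].
$$
Lemma 4.1 and (3.1) show that $M\ge0$ and $|\operatorname{Im}(\lambda[u^+]/a)|\le M/4$ on $\Gamma_h|_I$. There we also have $|\operatorname{Im}(v_g/b)|\le V/4$. Hence
$$
\operatorname{Re}\frac1{ab}\int_{\Gamma_h|_I}v_g\,d\lambda[u^+]\ge\frac{15}{16}\int_{\Gamma_h|_I}V\,dM. \tag{4.4}
$$

Let $H:=\max_{[s,1]}g$ and $Q:=(s,s+\rho/4)\times(H,H+\rho/4)$. This square lies above $\Gamma_g$ and meets $\Gamma_h$ only over $I$. The harmonic function
$$
q(x):=\sin\frac{4\pi(x_1-s)}{\rho}\,\sinh\frac{4\pi(x_2-H)}{\rho}
$$
vanishes on three sides of $Q$. By Lemma 4.1, $V$ and $U^+$ are nonnegative on $\overline Q$ and at least $\rho/16$ on its top side. Since $V$ is superharmonic in $Q$, we get $V\ge cq$ there. Since $\Delta U^+=M-k^2U^+$, the Riesz representation gives
$$
U^+\ge cq-G_QM\quad\text{in }Q.
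$$

Let $E:=\Gamma_h|_I\cap\{H+\sigma/2\le x_2\le H+\sigma\}$. On $E$ we have $U^+=0$ and $q\ge q_0:=c\,\delta\sigma$, so that $G_QM\ge cq_0$ on $E$.

The function $h$ takes every value in $[H+\sigma/2,H+\sigma]$ on $I$. Selecting the leftmost point at each height, we obtain a probability measure $\varpi$ on $E$ whose projection on the $x_2$-axis is uniform. Its potential $G_Q\varpi$ is continuous and bounded by $C\log(1/\sigma)$. The maximum principle in $Q\setminus E$ then gives $G_Q\varpi\le C\log(1/\sigma)\,q/q_0$. Consequently,
$$
cq_0\le\int G_QM\,d\varpi=\int_Q G_Q\varpi\,dM\le\frac{C\log(1/\sigma)}{q_0}\int_{\Gamma_h|_I}V\,dM .
$$
The last integral is thus at least $c\,\delta^2\sigma^2/\log(1/\sigma)\ge c\,\delta^5$. Together with (4.3) and (4.4), this proves (ii). ∎

## 5. Polynomial Approximation of the Domain-to-Far-Field Map

In Sections 5.1 and 5.2 we assume that $\alpha\in(0,1)$ and put $\gamma:=(1-\alpha)/4$. The scale $\delta$ is a sufficiently small power of $1/2$.

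### 5.1. Mean-square error

**Theorem 5.1.** *Let $\alpha\in(0,1)$, and let $\mathsf p$ be uniform or Gaussian. For all $A,k>0$ and all directions $\mathbf d,\hat{\mathbf x}$, there are $c,C>0$ such that*
$$
E_n^{(2)}(F)\ge c\exp\big(-C\sqrt{\log n}\big),\qquad n\ge2 .
$$
*In particular, the polynomial chaos coefficients of $F$ belong to no $\ell^p$ with $p<2$.*

We first construct the switch described in the introduction. Set
$$
\sigma:=\delta^{\alpha+2\gamma}=\delta^{1-2\gamma},\qquad J:=\lfloor\gamma\log_2(1/\delta)\rfloor .
$$
For $0\le j\le J$, let $I_j\in\mathcal D$ be the interval of length $2^{-j}\delta$ that contains $t_*$. We split $y=(\xi,y')$, where $\xi_j:=y_{I_j}$.

**Lemma 5.2.** *There are a set $\mathcal G$ of parameters $y'$, with $\mathbb P(\mathcal G)\ge\delta^C$, and a box $\mathcal Q\subset[-\frac34,\frac34]^{J+1}$ with the following property. For each $y'\in\mathcal G$ there are a number $F_0$, with $|F_0|\le C$, and an affine function*
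$$
\tau(\xi)=\tau_0+\sum_{j=0}^Ja_j\xi_j,\qquad a_j\ge c\,\sigma\delta^{-\gamma},
$$
*such that, for $\xi\in\mathcal Q$,*
$$
|F(\xi,y')-F_0|\le Ce^{-c\delta^{-2\gamma}}\ \text{ if }\tau\le-2\sigma,\qquad
|F(\xi,y')-F_0|\ge c\,\delta^5\ \text{ if }\tau\ge2\sigma .
$$
*Moreover, the slab $\{\xi\in\mathcal Q:2\sigma\le\tau\le3\sigma\}$ has probability at least $\delta^C$.*

*Proof. Step 1: a profile with three cusps.* Let $t_\pm:=t_*\pm4\delta$, $s:=t_*-2\delta$ and $\mathcal S:=\{t_*,t_+\}$. Put $r_0:=\frac12\min\{t_*,1-t_*\}$ and $\kappa:=\min\{A/2,\varepsilon_0/4\}$. Define
$$
\varphi(t):=\max\big\{\tfrac12\delta^\alpha-|t-t_-|^\alpha,\ -|t-t_*|^\alpha,\ -|t-t_+|^\alpha\big\},\qquad
f:=\kappa\,(r_0^\alpha+\varphi)_+ .
$$
By (2.1), $f=h_{y^f}$ with $|y_I^f|\le\frac12$. Fix $R$ with $(R-4)^\alpha\ge4$. We have $\|f\|_\infty\le\varepsilon_0/2$ and
$$
\begin{gathered}
f(t_*)=f(t_+)=f(t_-)-\tfrac12\kappa\delta^\alpha,\qquad
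f(t_*\pm R\delta)\le\min_{I_0}f-2\kappa\delta^\alpha,\\
f(t)\le f(t_*)-\tfrac12\kappa r_0^\alpha\operatorname{dist}(t,\mathcal S)^\alpha\quad\text{for } t\in[s,1].
\end{gathered}\tag{5.1}
$$

*Step 2: the random arc follows the profile.* Let $\eta\le\eta_0\le\frac14$ and $\theta<1$ be positive constants, to be chosen independently of $\delta$. Put $D_I:=\max\{\operatorname{dist}(I,\mathcal S),\delta^{1/\alpha}\}$, and call $I$ *near* if $\theta D_I\le|I|$. All the $I_j$ are near, because $1/\alpha\ge1+\gamma$. We impose
$$
\begin{aligned}
|y_{I_0}-y^f_{I_0}|&\le\eta_0,&&\\
|y_I-y_I^f|&\le\eta&&\text{for the other near }I,\\
|y_I|&\le(D_I/|I|)^{\alpha/2}&&\text{for all remaining }I .
\end{aligned}
$$
These conditions define a product set $\mathcal Q\times\mathcal G$.

There are $O(\log(1/\delta))$ near intervals, and each of their conditions has probability at least $c$. The last condition is automatic in the uniform case. In the Gaussian case, its probability is at least $\exp(-Ce^{-(D_I/|I|)^\alpha/2})$. On the level $|I|=\delta^{1/\alpha}/m$, the numbers $e^{-(D_I/|I|)^\alpha/2}$ sum to at most $C$ if $m\le1$, and to at most $Ce^{-m^\alpha/4}$ if $m>1$. In both cases, $\mathbb P(\mathcal G)\ge\delta^C$.

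For $y\in\mathcal Q\times\mathcal G$, write $h_y=f+e_0+e_1$, where $e_0:=A(y_{I_0}-y_{I_0}^f)\delta^\alpha\Lambda_{I_0}$. For $t\in[0,1]$ and $t'\in\mathcal S$, we claim that
$$
|e_0(t)-e_0(t')|\le2A\eta_0|t-t'|^\alpha,\qquad
|e_1(t)-e_1(t')|\le\eta_1\big(|t-t'|^\alpha+\delta\big), \tag{5.2}
$$
with $\eta_1=C_1(\eta+\theta^{\alpha/2})$ and $C_1$ depending only on $A$ and $\alpha$.

The first bound is immediate. For the second, note that at most two hats on each level contribute. The near ones give at most
$$
C\eta\sum_\ell2^{-\alpha\ell}\min\{1,2^\ell|t-t'|\}\le C\eta|t-t'|^\alpha,
$$
where we have used $\alpha<1$. Any other contributing interval satisfies $D_I\le r:=\max\{|t-t'|,\delta^{1/\alpha}\}$ and $|I|<\theta r$. These intervals give at most $C\sum_{2^{-\ell}<\theta r}(2^{-\ell}r)^{\alpha/2}\le C\theta^{\alpha/2}r^\alpha$. This proves (5.2).

Choose $\eta_0$ small in terms of $A,\kappa,r_0,R$. Then choose $\eta$ and $\theta$ so that $\eta_1\le A\eta_0/15$. Since $e_0(0)=e_1(0)=0$, estimates (5.1) and (5.2) show that every such $h=h_y$ satisfies:

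* (a) $\|h\|_\infty\le\varepsilon_0$;
* (b) $h(t_-)\ge h(t_+)$;
* (c) $h(t_*\pm R\delta)\le\min_{I_0}h-\sigma$;
* (d) $h(t)\le h(t')+\delta$ for $t\in[s,1]$, where $t'$ is a point of $\mathcal S$ nearest to $t$.

*Step 3: the switch.* Fix $y'\in\mathcal G$ and put $\tau:=h_y(t_*)-h_y(t_+)$. The values of $h_y$ outside $I_0$ do not depend on $\xi$. Thus $\tau$ is affine in $\xi$, with
$$
a_j=\tfrac23A(2^{-j}\delta)^\alpha\ge\tfrac23A\,\sigma\delta^{-\gamma}.
$$
By (5.1) and (5.2), $|\tau-e_0(t_*)|\le\frac13A\eta_0\delta^\alpha$. As $\xi_0$ crosses its interval, $\tau$ therefore covers $[-\frac13A\eta_0\delta^\alpha,\frac13A\eta_0\delta^\alpha]$, whatever the other $\xi_j$ are. Hence the slab has probability at least $c^{J+1}\sigma/a_0\ge\delta^C$.

Let $g$ be the arc function obtained by giving every $\xi_j$ its smallest value in $\mathcal Q$, and set $F_0:=\mathcal F(g)$. Then $g\le h_y$, and the two functions agree outside $I_0$. Also $g(t_*)<g(t_+)$. Property (c) for $g$ gives (4.1) with $I=I_0$ and $W=R\delta$.

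If $\tau\le-2\sigma$, then (b) and (d) give $\max_{I_0}h_y+\sigma\le h_y(t_\pm)$, and Lemma 4.2(i) applies. If $\tau\ge2\sigma$, then (d) for $g$ gives
$$
\max_{[s,1]}g\le h_y(t_+)+\delta\le h_y(t_*)-\sigma,
$$
and Lemma 4.2(ii) applies. Since $\sigma/W=\delta^{-2\gamma}/R$, the lemma follows. ∎

*Proof of Theorem 5.1.* We may assume that $F\in L^2(\mathbb P)$, as otherwise the error is infinite. Let $P\in\mathcal P_n$ satisfy $\|F-P\|_{L^2}\le1$. By Chebyshev's inequality, $\|P(\cdot,y')\|_{L^2}\le\delta^{-C}$ on a subset of $\mathcal G$ with at least half its measure. Fix $y'$ in that subset and put
$$
p:=P(\cdot,y')-F_0\in\mathcal P_{n+1},\qquad \mathcal E:=\|P(\cdot,y')-F(\cdot,y')\|_{L^2}.
$$
We test $|p|^2$ against the finite difference
$$
\psi(\tau):=\sum_{i=0}^J(-1)^i\binom Ji\mathbf 1_{[2\sigma,3\sigma]}(\tau+5i\sigma),\qquad
\mathcal I:=\int_{\mathcal Q}\psi(\tau(\xi))\,|p(\xi)|^2\,d\mathbb P(\xi).
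$$

*Lower bound for $\mathcal I$.* The term $i=0$ is the indicator of the slab. The other terms are supported in $\{\tau\le-2\sigma\}$, and their sum is bounded by $2^J$. Lemma 5.2 gives
$$
\mathcal I\ge\delta^{C_2}-2^{J+2}\big(\mathcal E^2+Ce^{-c\delta^{-2\gamma}}\big). \tag{5.3}
$$

*Upper bound for $\mathcal I$.* We have $|\widehat\psi(\omega)|\le\sigma\min\{2,5\sigma|\omega|\}^J$. The integral of $e^{\imath\omega\tau}L_\nu L_{\nu'}$ over $\mathcal Q$ factorizes, and Lemma 2.1 applies to each factor. After Fourier inversion and the substitution $\omega\mapsto\omega/\sigma$, we obtain
$$
\Big|\int_{\mathcal Q}\psi(\tau)L_\nu L_{\nu'}\,d\mathbb P\Big|
\le C^J\int_{\mathbb R}\min\{1,|\omega|\}^J\big(1+\delta^{-\gamma}|\omega|\big)^{-(J+1)/3}d\omega
\le C^J\delta^{\gamma J/6}
$$
for all $\nu,\nu'$. The last inequality follows by splitting the integral at $|\omega|=\delta^{\gamma/2}$. The coefficients of $p$ have $\ell^1$-norm at most $\sqrt{n+1}\,\|p\|_{L^2}$. Recalling the value of $J$, we get
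$$
|\mathcal I|\le(n+1)\,\delta^{-C}\exp\big(-c_2\log^2(1/\delta)\big). \tag{5.4}
$$

Suppose that $n\le\exp(\frac12c_2\log^2(1/\delta))$. Then (5.3) and (5.4) give $\mathcal E\ge\delta^C$. Integrating in $y'$ yields $\|F-P\|_{L^2}\ge\delta^{C}$. Choosing $\log(1/\delta)$ proportional to $\sqrt{\log n}$ proves the bound for large $n$, and monotonicity extends it to all $n$.

Finally, $\ell^p$-summability with $p<2$ would give the rate $n^{-(1/p-1/2)}$ by Stechkin's lemma, which is impossible. ∎

### 5.2. Uniform error

**Theorem 5.3.** *Let $\alpha\in(0,1)$. For all $A,k>0$ and all directions $\mathbf d,\hat{\mathbf x}$, there is $c>0$ such that*
$$
E_n^{(\infty)}(F)\ge c\,(\log n)^{-48/(1-\alpha)},\qquad n\ge2 .
$$

*Proof. Step 1: a spike that any one of many others can hide.* Let $T\in\mathcal D$ contain $t_*$ and satisfy $\delta^{1-\gamma}\le|T|<2\delta^{1-\gamma}$. Let $f$ equal $A|T|^\alpha$ on $T$, decrease linearly to zero on the two adjacent intervals of the same length, and vanish elsewhere. By (2.1), $y^f\in U$. Also $y^f_I=0$ for $I\subset T$.

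Divide $T$, from left to right, into dyadic intervals $T_1,\dots,T_{N+3}$ of length $\delta$. Then $N\ge\frac12\delta^{-\gamma}$. We modify $y^f$ by setting
$$
y_{T_1}=1,\qquad y_{T_3}\in\{0,\tfrac14\},\qquad y_{T_{i+3}}=\xi_i\quad(1\le i\le N).
$$
Call the resulting arc functions $g$ for $y_{T_3}=0$ and $h$ for $y_{T_3}=\frac14$. Put
$$
\Theta(\xi):=\operatorname{Re}\frac{\mathcal F(g)-\mathcal F(h)}{c_kab}.
$$

We apply Lemma 4.2 with $I=T_3$, $W=2|T|$ and $\sigma=A\delta^\alpha/4$. Condition (4.1) holds at the two ends of the support of $f$, and $\sigma/W\ge c\,\delta^{-3\gamma}$. If some $\xi_i\ge\frac12$, part (i) applies at the midpoints of $T_1$ and $T_{i+3}$. If all $\xi_i\le0$, part (ii) applies with $s=\min T_2$. Therefore
$$
|\Theta|\le\delta^6\ \text{ if some }\xi_i\ge\tfrac12,\qquad
\Theta\ge c\,\delta^5\ \text{ if all }\xi_i\le0. \tag{5.5}
$$

*Step 2: reduction to one variable.* Suppose that $P\in\mathcal P_n$ and $\sup_U|F-P|\le\delta^6$. Replacing $F$ by $P$ in the definition of $\Theta$ gives a real polynomial $p\in\mathcal P_n$ in $\xi$, with $|p-\Theta|\le C\delta^6$. It is bounded by $C$ on $[-1,1]^N$, and hence so are its Legendre coefficients.

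Let $\mathsf p_0$ and $\mathsf p_1$ be the uniform laws on $[-1,0]$ and $[\frac12,1]$. Let the $\xi_i$ be independent with law $(1-t)\mathsf p_0+t\,\mathsf p_1$, and denote the expectation by $\mathbb E_t$. By (5.5),
$$
\mathbb E_t\,p=(1-t)^N\Theta_0+O(\delta^6),\qquad \Theta_0:=\mathbb E_0\Theta\ge c\,\delta^5 .
$$

Parseval's identity gives $\sum_{m\ge1}(\int L_m\,d\mathsf p_0)^2=1$, and the first term equals $\frac34$. Thus $|\int L_m\,d\mathsf p_0|\le\sqrt3/2$ for $m\ge1$. By the Cauchy–Schwarz inequality, $|\int L_m\,d\mathsf p_1|\le2$. It follows that $\mathbb E_tL_\nu$ is a polynomial in $t$ of degree at most $\#\operatorname{supp}\nu$, and that
$$
|\mathbb E_tL_\nu|\le0.95^{\#\operatorname{supp}\nu}\qquad\text{for }0\le t\le\tfrac1{20}.
$$

Discard the terms of $p$ with $\#\operatorname{supp}\nu>K:=C\log(n/\delta)$. For a suitable $C$, this changes $\mathbb E_t\,p$ by at most $\delta^6$. Dividing by $\Theta_0$, we obtain a polynomial $q$ of degree at most $K$ such that
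$$
q(t)=(1-t)^N+O(\delta)\qquad\text{on }[0,\tfrac1{20}].
$$
Hence $|q|\le2$ on this interval, while $q(0)-q(1/N)\ge\frac12$. Markov's inequality for the derivative gives $N/2\le80K^2$. For small $\delta$, this forces $\log n\ge c\,\delta^{-\gamma/2}$.

Thus $E_n^{(\infty)}(F)\ge\delta^6$ whenever $\log n<c\,\delta^{-\gamma/2}$. Since $12/\gamma=48/(1-\alpha)$, the theorem follows. ∎

### 5.3. Comparison with Lipschitz arcs

For completeness, we record the opposite behaviour above the threshold. It follows from the known methods of [2, 5].

**Proposition 5.4.** *If $\alpha>1$ and $\mathsf p$ is uniform, then $E_n^{(2)}(F)\le Cn^{-r}$ for some $r>0$.*

*Proof.* The set $\{h_y:y\in U\}$ is compact in $W^{1,\infty}$. Extend $h$ by zero, and pull Problem 3.1 back by $x\mapsto(x_1,x_2+\chi(x_2)h(x_1))$, where $\chi$ is a slowly varying cutoff with $\chi(0)=1$. The coefficients become rational in $h$ and $h'$. Therefore $\mathcal F$ has a bounded holomorphic extension to a complex $W^{1,\infty}$-neighbourhood of this set.

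Put $\rho_I:=\eta|I|^{-(\alpha-1)/2}$ with $\eta$ small. Parseval's identity on polydiscs gives
$$
\sum_\nu\rho^{2\nu}|\partial^\nu F(y)/\nu!|^2\le C,\qquad y\in U.
$$
Let $F_\nu$ be the Legendre coefficients, and let $\mathcal T:=\{I:\rho_I\ge2\}$. Rodrigues' formula in the variables of $\mathcal T$, with Bessel's inequality in the others, yields
$$
\sum_\nu|F_\nu|^2\prod_{I\in\mathcal T}\rho_I^{2\nu_I}\le C.
$$
For each of the finitely many $I\notin\mathcal T$, analyticity in $y_I$ gives $\sum_\nu|F_\nu|^2\rho_0^{2\nu_I}\le C$ with some $\rho_0>1$.

By Hölder's inequality, $\sum_\nu\tilde\rho^{2\nu}|F_\nu|^2<\infty$ for weights $\tilde\rho_I>1$ with $\tilde\rho^{-1}\in\ell^q$ for some finite $q$. Thus $(F_\nu)\in\ell^p$ with $1/p=1/2+1/q$, and Stechkin's lemma applies. ∎

**Remark 5.5.** Changing finitely many $y_I$ is a Lipschitz shear, even when $\alpha<1$. A pullback by this shear shows that $F$ is analytic in every finite group of variables. The failure in Theorems 5.1 and 5.3 is therefore invisible in any fixed finite set of parameters.

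## 6. Application: Deep Networks versus Polynomial Chaos

**Theorem 6.1.** *Let $\alpha\in(0,1)$. There are $r,C>0$ and ReLU networks $\mathcal N_n$, with at most $n$ nonzero weights, such that*
$$
\sup_{y\in U}|F(y)-\mathcal N_n(y)|\le Cn^{-r}.
$$

*Proof.* We construct a discretization that converges uniformly in $y$, and then emulate it.

*Step 1: the discretization.* Let $B$ be a disc that contains all the arcs $\Gamma_{h_y}$ with a fixed margin. Let $\mathsf a$ be the Helmholtz bilinear form on $H^1(B)$, with the exact Dirichlet-to-Neumann condition on $\partial B$. Let $\mathsf l$ be the functional generated by the incident wave. For $u=u_{h_y}$ and Lipschitz $\phi$,
$$
\mathsf a(u,\phi)=\mathsf l(\phi)-\int\phi\,d\lambda[u].
$$
The far field is a fixed continuous affine functional of $u\in H^1(B)$. By Lemma 3.2, (3.1) and the compactness of $U$, we have, uniformly in $y$,
$$
|u|\le C\operatorname{dist}(\cdot,\Gamma_{h_y})^{1/3}\ \text{ near }\overline B,\qquad |\lambda[u]|(\mathbb R^2)\le C.
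$$

For dyadic $\delta$, let $S_\delta$ consist of the restrictions to $B$ of the continuous bilinear finite elements on the grid $\delta\mathbb Z^2$. For each node $z$ with $z_1\in[0,1]$, set
$$
V_z(y):=\Big(2-\frac{|z_2-h_y(z_1)|}{C_3\delta^\alpha}\Big)_+,\qquad
\mathsf b_y(w,\phi):=\delta^{-1}\sum_zV_z(y)\,w(z)\phi(z).
$$
The value $h_y(z_1)$ is a finite sum. Each $V_z$ is thus computed exactly by a small ReLU network in fewer than $1/\delta$ parameters.

For large $C_3$, we have $V_z\ge1$ at the vertices of every cell in $\{0\le x_1\le1\}$ that meets the arc. Also, $V_z=0$ at distance more than $2C_3\delta^\alpha$ from the arc. With $\|w\|_y^2:=\|w\|_{H^1}^2+\mathsf b_y(w,\bar w)$, it follows that
$$
\sup_{\Gamma_{h_y}}|w|\le\delta^{1/2}\|w\|_y,\qquad w\in S_\delta. \tag{6.1}
$$
Define $u_\delta\in S_\delta$ by $(\mathsf a+\mathsf b_y)(u_\delta,\phi)=\mathsf l(\phi)$ for all $\phi\in S_\delta$.

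*Step 2: stability.* For small $\delta$, the inf-sup constant of $\mathsf a+\mathsf b_y$ in $\|\cdot\|_y$ is bounded below uniformly in $y$. Otherwise, there would be $\delta_j\to0$, $y_j\to y$ and $w_j\in S_{\delta_j}$ with $\|w_j\|_{y_j}=1$ and residuals tending to zero. By Gårding's inequality, a subsequence has a weak limit $w\ne0$.

We use Šverák's theorem [22]: if planar continua converge in the Hausdorff metric, then the $H^1_0$ spaces of their complements in $B$ converge in the sense of Mosco. By (6.1), truncating the real and imaginary parts of $w_j$ at level $\delta_j^{1/2}$ gives functions that vanish on $\Gamma_{h_{y_j}}$ and have the same weak limit. Hence $w$ vanishes on $\Gamma_{h_y}$.

Testing with interpolants of smooth functions that vanish near this arc shows that $w$ solves the homogeneous problem. Thus $w=0$, a contradiction.

*Step 3: convergence.* Put $\varsigma:=\delta^{\alpha/3}$ and $t:=C\varsigma^{1/3}$, so that $|u|\le t$ within distance $\varsigma$ of the arc. Let $\mathsf T$ be a smooth odd function satisfying
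$$
\mathsf T=0\ \text{on }[-t,t],\qquad \mathsf T'=1\ \text{off }[-3t,3t],\qquad 0\le\mathsf T'\le1,\qquad |\mathsf T''|\le C/t.
$$
Let $w$ be the real or imaginary part of $u$. Testing its equation with a cutoff times $\max\{-3t,\min\{w,3t\}\}$ gives $\int_{B\cap\{|w|\le3t\}}|\nabla w|^2\le Ct$. Hence $\|w-\mathsf T(w)\|_{H^1(B)}\le Ct^{1/2}$.

The function $\mathsf T(w)$ vanishes within distance $\varsigma$ of the arc, and interior estimates give $|\nabla^2\mathsf T(w)|\le C\varsigma^{-7/3}$. Nodal interpolation therefore yields $u^\star\in S_\delta$, vanishing at all nodes with $V_z>0$, such that
$$
\|u-u^\star\|_{H^1}\le C\big(t^{1/2}+\delta\varsigma^{-7/3}\big)\le C\delta^{\alpha/18}.
$$
Moreover,
$$
(\mathsf a+\mathsf b_y)(u_\delta-u^\star,\phi)=\mathsf a(u-u^\star,\phi)+\int\phi\,d\lambda[u].
$$
Step 2 and (6.1) now give $\|u-u_\delta\|_{H^1}\le C\delta^{\alpha/18}$, uniformly in $y$.

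*Step 4: emulation.* In an $H^1(B)$-orthonormal basis of $S_\delta$, the discrete problem reads $\mathbf M(y)\mathbf x=\mathbf l$. The matrix has order $O(\delta^{-2})$, is affine in the $V_z(y)$, and satisfies $\|\mathbf M\|\le C\delta^{-3}$ and $\|\mathbf M^{-1}\|\le C$. The iteration
$$
\mathbf x\mapsto\mathbf x-c\,\delta^6\,\mathbf M^*(\mathbf M\mathbf x-\mathbf l)
$$
contracts by a factor $1-c'\delta^6$. After $\delta^{-7}$ steps its error is $O(\delta)$, even if each step is perturbed by $\delta^8$.

A product of two numbers bounded by $K\geq 2$ can be computed to accuracy $\epsilon<1$ by a ReLU network with $O(\log(K/\epsilon))$ weights [24, Proposition 3]. Each step needs $O(\delta^{-4})$ products. We thus obtain a network with $O(\delta^{-12})$ weights and uniform error $O(\delta^{\alpha/18})$. ∎

**Corollary 6.2.** *Let $\alpha\in(0,1)$. There are $c,C>0$ such that, for small $\varepsilon$, the least number $n(\varepsilon)$ of polynomial terms that gives uniform error $\varepsilon$ satisfies*
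$$
\exp(\varepsilon^{-c})\le n(\varepsilon)\le\exp(\varepsilon^{-C}).
$$
*A ReLU network with $\varepsilon^{-C}$ weights achieves the same error.*

*Proof.* Only the upper bound on $n(\varepsilon)$ remains to be shown. The far field of $u_\delta$ depends on fewer than $1/\delta$ parameters, and it is Lipschitz with constant $\delta^{-C}$. Tensor-product Bernstein polynomials of degree $\delta^{-C'}$ in each variable approximate it to within $\delta$. They have at most $\exp(C\delta^{-1}\log(1/\delta))$ terms. ∎

## 7. Conclusions and Future Work

For the midpoint displacement model, Lipschitz regularity separates algebraic convergence of polynomial chaos from its complete failure. Below this threshold, no choice of index set or coefficients restores an algebraic rate. Deep networks still break the curse of dimensionality there, by a construction that uses neither holomorphy nor polynomial expansions in the parameters.

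The results are asymptotic, and the exponents have not been optimized. We have not treated the borderline case $\alpha=1$, other expansion bases, sound-hard arcs, or three-dimensional screens. It also remains open whether the mean-square bound of Theorem 5.1 is attained, and what the optimal network rate is.

## Appendix A. Proofs of Lemmas 2.1 and 3.2

### A.1. Proof of Lemma 2.1

The integral is bounded by one, so we may assume that $|\omega|\ge1$.

*Legendre case.* Put $w(\vartheta):=\sqrt{\sin\vartheta}\,L_m(\cos\vartheta)$ and $N:=m+\frac12$. By [23, §7.3], $|w|\le C$ and
$$
w''+\Big(N^2+\frac1{4\sin^2\vartheta}\Big)w=0.
$$
On compact subsets of $(0,\pi)$ we therefore have $|w''|\le CN^2$, and hence $|w'|\le CN$. Write
$$
w=B_+e^{\imath N\vartheta}+B_-e^{-\imath N\vartheta},\qquad
B_\pm:=\tfrac12e^{\mp\imath N\vartheta}\Big(w\pm\frac{w'}{\imath N}\Big).
$$
Then $|B_\pm'|=|w''+N^2w|/(2N)$, so the $B_\pm$ are bounded in $C^1$ uniformly in $m$.

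After the substitution $\xi=\cos\vartheta$, the integral is a sum of four oscillatory integrals. Their amplitudes are bounded in $C^1$, and their phases have the form $\omega\cos\vartheta+N'\vartheta$. The third derivative of such a phase has modulus at least $c|\omega|$ on the interval of integration. Van der Corput's lemma [21, Chapter VIII, §1] gives the bound $C|\omega|^{-1/3}$, uniformly in $N'$.

*Hermite case.* The functions $\varphi_m(\xi):=L_m(\xi)e^{-\xi^2/4}$ satisfy $|\varphi_m|\le C(1+m)^{-1/4}$ and $|\varphi_m'|\le C(1+m)^{1/4}$ on $[-1,1]$; see [23, §8.22]. Let $K:=1+\max\{m,m'\}$. The trivial estimate and one integration by parts bound the integral by
$$
C\min\{K^{-1/4},K^{1/4}/|\omega|\}\le C|\omega|^{-1/2}. \qquad ∎
$$

### A.2. Proof of Lemma 3.2

Let $B\Subset B'$ be discs containing all the arcs. Let $w$ be the real or imaginary part of a total field. Since $|w|$ is a subsolution, local boundedness and Caccioppoli's inequality control $w$ in $L^\infty_{\rm loc}(B')$ and $H^1_{\rm loc}(B')$ by $\|w\|_{L^2(B')}$.

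Subtracting a Newton potential of class $C^1$ leaves a function that is harmonic off the arc and has Lipschitz values on it. The arc is a continuum of diameter at least one. Beurling's projection theorem therefore gives
$$
\|w\|_{C^{1/3}(B)}\le C\|w\|_{L^2(B')},
$$
with a constant independent of the arc.

Put $N_j:=\max\{1,\|u_{h_j}\|_{L^2(B')}\}$. A subsequence of $u_{h_j}/N_j$ converges uniformly on $B$. By Green's representation of the scattered field, it then converges locally uniformly in the plane, and its far fields converge. The limit is continuous, belongs to $H^1_{\rm loc}$, and vanishes on $\Gamma_h$. It thus solves Problem 3.1 with the incident wave multiplied by $\lim1/N_j$.

If $N_j\to\infty$, the limit is a nonzero solution of the homogeneous problem, which is impossible. Hence $(N_j)$ is bounded, and uniqueness shows that the whole sequence $u_{h_j}$ converges to $u_h$. ∎
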